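# Sharp absence of threshold eigenvalues on asymptotically hyperbolic manifolds, from one cone at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the critical decay that prevents the bottom of the continuous spectrum of an asymptotically hyperbolic manifold from being an eigenvalue. The bound $|K_{\rm rad}+1|\le 3/((n-1)^2r^2)$ on the radial curvature suffices, and the constant $3$ is optimal. For potentials the optimal bound is $3/(4r^2)$, with a sharp logarithmic correction. These results follow from an optimal lower bound for solutions, which allows complex principal symbols and measurable lower order coefficients. Decay of the coefficients and of the solution is needed only in one open cone at infinity.

## 1. Results

### 1.1 Previous work

We say that $(M,G,L)$ is of class $\mathcal B(\tau_0)$ under the following conditions. The manifold $M$ is connected, of dimension $n\ge2$. The operator $L$ is elliptic of second order, with smooth complex coefficients. Outside a compact set, $M=(r_0,\infty)\times\Sigma$ with $\Sigma$ closed, and
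$$G=dr^2+e^{2r}g(r),\qquad L=-\Delta+e^{-2r}\mathcal W(r)+a_1\partial_r+a_0,$$
where $\mathcal W(r)$ is a second order operator on $\Sigma$. Finally, in $C^\infty(\Sigma)$:

- $\partial_r^j(g(r)-\bar g)=O(r^{-\tau_0-j})$ for all $j$ and some fixed metric $\bar g$;
- the coefficients of $\partial_r^j\mathcal W$ are $O(r^{-\tau_0-j})$ for $j\le2$;
- $a_0$, $a_1$ and $r\partial_ra_1$ are $O(r^{-1-\tau_0})$.

Bouclet [B] proved that if $\tau_0>1$, every $L^2$ solution of $L\psi=\frac{(n-1)^2}4\psi$ decays super-exponentially. When the principal symbol is real, he deduced $\psi=0$ from Mazzeo's theorem on unique continuation at infinity [M]. To my knowledge this is still the best threshold result free of global assumptions. It is the one quoted in [SW], for example.

Earlier, Donnelly [D] treated simply connected negatively curved manifolds with, roughly, $K_{\rm rad}+1=O(r^{-3-\epsilon})$. Strictly above the threshold, Kumura [Ku] obtained the sharp condition $K_{\rm rad}+1=o(r^{-1})$; see also [IS, L]. For Euclidean Schrödinger operators, the constant $3/4$ and its logarithmic corrections are known from the study of zero-energy ground states [GG, HJL].

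### 1.2 The main theorem

Let $(M,G)$ be a connected Riemannian manifold of dimension $n\geq2$, not necessarily complete. Fix $c,\kappa,\delta>0$, $0<\epsilon\le1$ and $r_0\ge2$.

A **sector** is an open set $\Omega\subset M$ together with smooth functions $r:\Omega\to(r_0,\infty)$ and $\chi:\Omega\to[0,1]$ satisfying the following conditions.

**(G1)** $|\nabla r|=1$, $\ \nabla^2r\ge c\,(G-dr^2)$, and $h:=\Delta r-2\kappa=O(r^{-1-\epsilon})$.

**(G2)** $|\nabla\chi|+|\nabla^2\chi|=O(e^{-\delta r})$. The set $\operatorname{supp}\chi\cap\{r_1\le r\le r_2\}$ is compact whenever $r_0<r_1<r_2$, and $r$ is unbounded on $\{\chi=1\}$.

Examples are the cones $(r_0,\infty)\times U$, with $U\subset\Sigma$ open and nonempty, in the manifolds above. Exteriors of balls in complex or quaternionic hyperbolic space are also sectors.

Consider
$$L=-\operatorname{div}\big((I+B)\nabla\,\cdot\,\big)+X+V .$$
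Here $B$ is a smooth complex symmetric tensor. The vector field $X$ and the function $V$ are complex, measurable and locally bounded. We assume that $L$ is elliptic on $M$, meaning $(I+B)\xi\cdot\xi\ne0$ for real $\xi\neq0$. The dot product is always complex bilinear. On $\Omega$ only, we assume:

**(P)** $|B|+|\nabla B|+|X|=O(r^{-1})$ and $|B\nabla r|+|Xr|=O(r^{-1-\epsilon})$. Either $B=0$ on $\Omega$, or the curvature is bounded on $\Omega$.

The **effective potential** is $W=e^{\kappa r}(L-\kappa^2)(e^{-\kappa r})$. If $B\nabla r=0$, then
$$W=V+\kappa(h-Xr).$$

**Theorem 1.** *Assume (G1), (G2) and (P). Suppose there are $m>0$, $\gamma\in[0,1]$ and a bounded measurable function $\nu(r)\ge0$ such that, on $\Omega$,*
$$\Big|W+\frac{m^2}{r^{2\gamma}}+\frac{\gamma(2-\gamma)}{4r^2}\Big|\le\frac{2m\,\nu(r)}{r^{1+\gamma}}.\tag{W}$$
*Put $\Theta(r)=\exp\int_{r_0}^r2\nu(t)\,dt/t$. Let $0\neq\psi\in H^2_{\rm loc}(M)$ solve $L\psi=\kappa^2\psi$, with $r^{-N}\psi\in L^2(\Omega)$ for some $N$. Then*
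$$\liminf_{R\to\infty}\ \frac{\Theta(R)}{R^{1+\gamma}}\int_{\Omega\cap\{R<r<2R\}}|\psi|^2\,d{\rm vol}>0.\tag{1}$$
*In particular, if $\int^\infty r^\gamma\,\Theta(r)^{-1}dr=\infty$, no nonzero solution lies in $L^2(\Omega)$.*

The last assertion follows from (1) by integrating the lower bound against $dR/R$.

The main case is $\gamma=1$. The range $0<\gamma<1$ covers attractive long-range potentials, and $\gamma=0$ covers energies above the threshold. Taking $m=\gamma=1$ and $\Theta\asymp r^2\log r$ gives the following.

**Corollary 2.** *Assume (G1), (G2), (P) and*
$$\Big|r^2W+\frac54\Big|\le2+\frac1{\log r}+O\Big(\frac1{\log^2r}\Big)\quad\text{on }\Omega.$$
*Then $L\psi=\kappa^2\psi$ and $\psi\in L^2(\Omega)$ imply $\psi=0$. This applies if $|W|\le\frac3{4r^2}$, or if $W$ is real and $-\frac{13}4\le r^2W\le\frac34$.*

### 1.3 Consequences and optimality

In this subsection $\kappa=(n-1)/2$.

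**Theorem 3.** *Let $(M,G,L)$ be of class $\mathcal B(\tau_0)$.*

*(a) Let $\tau_0>1$ and $L\psi=\kappa^2\psi$. If $\int_{(R,2R)\times U}|\psi|^2\,d{\rm vol}=o(R)$ for one nonempty open set $U\subset\Sigma$, then $\psi=0$.*

*(b) Let $\tau_0=1$, and suppose $r^2W(r,\theta)\to w(\theta)$ uniformly. If*
$$\operatorname{Re}w(\theta_0)+\tfrac14\big(\operatorname{Im}w(\theta_0)\big)^2<\tfrac34\tag{2}$$
*at a single point $\theta_0$, then $\kappa^2$ is not an eigenvalue of $L$.*

*(c) Let $\tau_0=1$ and $r^2W\to w$ uniformly. If $L=-\Delta+V$ with $V$ real and $\min w>\frac34$, then $\kappa^2$ is an eigenvalue of $L+V_0$ for some real $V_0\in C_c^\infty(M)$.*

Part (a) contains Theorem 1.1 and Corollary 1.2 of [B]. It removes the reality assumption on the principal symbol. It also replaces $\psi\in L^2(M)$ by an optimal Rellich condition in one cone. Parts (b) and (c) treat the critical decay, which [B] excludes.

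**Theorem 4.** *Let $M$ be complete and connected. Suppose that*
$$-\frac3{(n-1)^2r^2}\le K_{\rm rad}+1\le\frac{13}{(n-1)^2r^2}\tag{3}$$
*for large $r$, in one of the following situations.*

*(a) The bound holds on an end $([r_0,\infty)\times\Sigma,\ dr^2+g_r)$ with $\Sigma$ closed, $K_{\rm rad}\le0$ on the end, and $\nabla^2r\ge0$ at $r=r_0$.*

*(b) $M$ is a Cartan–Hadamard manifold of bounded curvature, $r={\rm dist}(o,\cdot)$, and the bound holds on one nonempty open cone of rays from $o$.*

*Then $-\Delta$ has no eigenvalue in $[\kappa^2,\infty)$.*

In (a), $e^{-2r}g_r$ is subject to no bounds on its angular derivatives.

**Theorem 5.** *For every $b>3/(n-1)^2$ there is a rotationally symmetric Cartan–Hadamard manifold of class $\mathcal B(1)$, with $K_{\rm rad}=-1-b/r^2$ for large $r$, on which $\kappa^2$ is an eigenvalue of $-\Delta$.*

Thus the constant $3$ is optimal, and Bouclet's statement fails for $\tau_0=1$. Section 7 shows that (1), (2) and the logarithmic term in Corollary 2 are also sharp. I do not claim that $13$ is optimal in (3).

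**Method.** We use a variant of Kato's energy [Ka], with the conjugation and measure used in [Ku]. We fit the energy to a comparison potential, so that $W$ is never differentiated and no constant is lost. Angular cutoffs produce only exponentially small errors, which allows us to localize. We obtain exponential decay, then super-exponential decay, then vanishing. This general scheme is classical; compare [M, VW, Ku, IS].

## 2. Preliminaries

Throughout Sections 2–5 we assume (G1), (G2), (P) and (W). Increasing $r_0$, we may assume $|B|\le\frac12$ on $\Omega$. By (G1), $\nabla^2r$ is bounded. By (W), $W=O(r^{-2\gamma})$.

In these sections all integrals are taken with respect to $d\mu=e^{-2\kappa r}d{\rm vol}$. Write
$$\operatorname{div}_\mu Y=\operatorname{div}Y-2\kappa\,Y\cdot\nabla r,\qquad \Delta_\mu=\operatorname{div}_\mu\nabla,$$
so that $\Delta_\mu r=h$. The function $u=e^{\kappa r}\psi$ satisfies $|u|^2d\mu=|\psi|^2d{\rm vol}$ and
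$$Pu:=\operatorname{div}_\mu\big((I+B)\nabla u\big)-Xu-Wu=0.$$

We put
$$v_r=\nabla r\cdot\nabla v,\qquad \nabla'v=\nabla v-v_r\nabla r,\qquad D(v)=|\nabla v|+r^{-\gamma}|v|,\qquad \eta=r^{-1-\epsilon}.$$
Let $H_c^2(R)$ be the space of $H^2$ functions with compact support in $\Omega\cap\{r>R\}$. Identities and estimates on this space are proved for smooth functions and extend by density. A *weight* is a positive locally Lipschitz function $a(r)$.

For a cutoff $\xi$ we have
$$P(\xi v)-\xi Pv=2(I+B)\nabla\xi\cdot\nabla v+\big(\operatorname{div}_\mu((I+B)\nabla\xi)-X\xi\big)v.\tag{4}$$
Let $\xi$ be real and compactly supported. Testing $Pu=0$ against $\xi^2\bar u$, and using $|X|^2+|W|=O(r^{-2\gamma})$, gives the Caccioppoli inequality
$$\int\xi^2|\nabla u|^2\le C\int\big(|\nabla\xi|^2+r^{-2\gamma}\xi^2\big)|u|^2.\tag{5}$$

The next lemma is needed only when $B\not\equiv0$ on $\Omega$. If $B=0$, all error terms below that contain second derivatives are absent.

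**Lemma 6.** *Suppose the curvature is bounded on $\Omega$, and let $|a'|\le A_0a$. There are $C$ and $R$, depending on $a$ only through $A_0$, such that for $v\in H^2_c(R)$*
$$\int a|\nabla^2v|^2\le C\int a\big(|\Delta_\mu v|^2+|\nabla v|^2\big),\tag{6}$$
$$\int a|\nabla^2v|^2\le C\int a\big(|Pv|^2+D(v)^2\big).\tag{7}$$

*Proof.* Bochner's formula reads
$$|\nabla^2v|^2=|\Delta v|^2-{\rm Ric}(\nabla v,\nabla\bar v)+\operatorname{div}\operatorname{Re}\big(\nabla^2v\,\nabla\bar v-\Delta v\,\nabla\bar v\big).$$
Integrate against $a\,d\mu$. The divergence contributes at most $C\int a|\nabla^2v||\nabla v|$, which gives (6). Next,
$$|\Delta_\mu v|\le|Pv|+Cr^{-1}|\nabla^2v|+CD(v),$$
so (7) follows by absorption for large $R$. ∎

**Lemma 7.** *Let $\beta(r)$ and $\sigma(r)>0$ be smooth real functions, and let $a$ be a weight. Put*
$$p=a'/a,\qquad W_0=\beta^2-\beta'-\sigma^2,\qquad z=v_r+\beta v.$$
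*Then for $v\in H^2_c(r_0)$,*
$$\begin{aligned}&\int a\Big\{(p+2\beta)|z|^2+\Big(p-2\beta+\frac{2\sigma'}\sigma\Big)\sigma^2|v|^2+(2c-p+2\beta)|\nabla'v|^2\Big\}\\&\qquad\le-2\operatorname{Re}\int a\,\bar z\,(\Delta_\mu-W_0)v+\int a\,h\big(|\nabla v|^2-(\beta^2+\sigma^2)|v|^2\big).\end{aligned}\tag{8}$$

*Proof.* Let
$$Y=2\operatorname{Re}(\bar z\nabla v)+\big((\beta^2+\sigma^2)|v|^2-|\nabla v|^2\big)\nabla r.$$
Then $Y\cdot\nabla r=|z|^2+\sigma^2|v|^2-|\nabla'v|^2$, and
$$\begin{aligned}\operatorname{div}_\mu Y={}&2\operatorname{Re}(\bar z\Delta_\mu v)+2\nabla^2r(\nabla v,\nabla\bar v)+h\big((\beta^2+\sigma^2)|v|^2-|\nabla v|^2\big)\\&+2\beta|\nabla v|^2+2(\beta'+\beta^2+\sigma^2)\operatorname{Re}(\bar vv_r)+2(\beta\beta'+\sigma\sigma')|v|^2.\end{aligned}$$
The second line equals
$$-2W_0\operatorname{Re}(\bar zv)+2\beta\big(|z|^2+|\nabla'v|^2\big)+2\sigma(\sigma'-\beta\sigma)|v|^2.$$
Now use $\int a(\operatorname{div}_\mu Y+p\,Y\cdot\nabla r)=0$ and (G1). ∎

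## 3. Two weighted estimates

The first estimate is the one that produces the sharp constants.

**Proposition 8.** *There are $\Lambda,R,C>0$, with $\Lambda\eta\le c/4$ for $r>R$, having the following property. Let $q(r)$ be measurable with $\Lambda\eta\le q\le c/2$ on $(R,\infty)$, and let $a=r^\gamma\Theta\exp\int_R^rq$. Then for $v\in H_c^2(R)$,*
$$\int a\,q\,r^{-2\gamma}|v|^2\le C\int a\big(|Pv|\,D(v)+|Pv|^2\big).\tag{9}$$

*Proof.* In Lemma 7 take $\beta=-\gamma/(2r)$ and $\sigma=mr^{-\gamma}$. Then
$$\frac{\sigma'}\sigma=2\beta,\qquad W_0=-\frac{m^2}{r^{2\gamma}}-\frac{\gamma(2-\gamma)}{4r^2},\qquad p=\frac{\gamma+2\nu}r+q.$$
Put $E=|z|^2+\sigma^2|v|^2$. Since $|\beta|\le C\sigma$, we have $E+|\nabla'v|^2\asymp D(v)^2$.

The first two coefficients in (8) both equal $q+2\nu/r$. The third is at least $c$ for large $r$. On the right of (8), write
$$(\Delta_\mu-W_0)v=Pv+(W-W_0)v+Xv-\operatorname{div}_\mu(B\nabla v).$$
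Hypothesis (W) gives
$$2|W-W_0||v||z|\le\sigma^{-1}|W-W_0|\,E\le\frac{2\nu}rE.$$
This is cancelled exactly by the term $2\nu E/r$ on the left.

Integrate the $B$ term by parts. We have $|\nabla(a\bar z)|\le Ca\,(D(v)+|\nabla^2v|)$. By (P),
$$|Xv|+|B\nabla v|\le C\big(\eta D(v)+r^{-1}|\nabla'v|\big).$$
Since $r^{-2}\le\eta$, the terms containing $h$, $X$ or $B$ are together at most
$$\frac c4\int a|\nabla'v|^2+C\int a\eta\big(D(v)^2+|\nabla^2v|^2\big).$$
Applying (7) with the weight $a\eta$, we obtain
$$\int a\Big(qE+\frac{3c}4|\nabla'v|^2\Big)\le2\int a|Pv||z|+C_1\int a\eta\big(E+|\nabla'v|^2+|Pv|^2\big).$$
So far only $0\le q\le c/2$ has been used. Hence $C_1$ is independent of $q$, of $\Lambda$ and of all large $R$. Take $\Lambda=2C_1$, and then $R$ so large that $\Lambda\eta\le c/4$ for $r>R$. Absorption gives (9). ∎

**Proposition 9.** *Let $\alpha>0$ and $0<\iota<c$. There are $R,C$ such that, for every weight with $2\alpha+\iota\le a'/a\le2\alpha+c$ and every $v\in H_c^2(R)$,*
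$$\int a\big(|v|^2+|\nabla v|^2\big)\le C\int a|Pv|^2.\tag{10}$$

*Proof.* By (W), $W\to-k^2$ as $r\to\infty$, where $k=m$ if $\gamma=0$ and $k=0$ otherwise. In Lemma 7 take $\beta=\alpha$ and $\sigma^2=\alpha^2+k^2$, so that $W_0=-k^2$.

The three coefficients on the left of (8) are at least $\iota$. That side therefore controls $\int a(|v|^2+|\nabla v|^2)$. On the right, $h\to0$ and
$$|(\Delta_\mu+k^2)v|\le|Pv|+o(1)\big(|v|+|\nabla v|+|\nabla^2v|\big)\qquad(r\to\infty).$$
Use Cauchy–Schwarz and (7), and take $R$ large. ∎

## 4. A Carleman estimate in a sector

Fix smooth functions with values in $[0,1]$ as follows:

- $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$;
- $\zeta=1$ on $(-\infty,\frac43]$ and $\zeta=0$ on $[\frac53,\infty)$;
- for $0<b<1$, $\phi_b=0$ on $[0,b/2]$ and $\phi_b=1$ on $[b,1]$.

Let $\tilde\chi=\phi_{1/2}(\chi)$. On $\{\tilde\chi>0\}$ define
$$\rho=r+\delta^{-1}\log\tilde\chi\ \le r,\qquad U_T=\{\rho>T\}.$$
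Since $e^{-\delta r}/\tilde\chi=e^{-\delta\rho}$, (G2) shows that the first two derivatives of $\rho-r$ are $O(e^{-\delta T})$ on $U_T$. Hence, for large $T$,
$$|\nabla(\rho-r)|+|\nabla^2(\rho-r)|+|h|+|B|+|\nabla B|\le C/T\quad\text{on }U_T.\tag{11}$$

**Proposition 10.** *There are $T\ge r_0+1$ and $C$ such that, for all large $\tau$ and all $v\in H^2$ with compact support in $U_T$,*
$$\tau^3\int e^{2\tau\rho}|v|^2\le C\int e^{2\tau\rho}|Pv|^2.\tag{12}$$

*Proof.* Following Hörmander's method [H], we compare the conjugated operator with its adjoint. Norms and inner products are those of $L^2(\mu)$. Constants are independent of $\tau\ge1$ and of large $T$.

Put $w=e^{\tau\rho}v$ and
$$\|w\|_1=\|\nabla w\|+\tau\|w\|,\qquad\|w\|_2=\|\nabla^2w\|+\tau\|w\|_1.$$
Define
$$S=\Delta_\mu+\tau^2|\nabla\rho|^2,\qquad A=-2\tau\nabla\rho\cdot\nabla,$$
$$Q=B^{ij}(\nabla_i\nabla_j-2\tau\rho_i\nabla_j+\tau^2\rho_i\rho_j),\qquad\tilde Q=\bar B^{ij}(\nabla_i\nabla_j+2\tau\rho_i\nabla_j+\tau^2\rho_i\rho_j),$$
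$$F_+=\|(S+A+Q)w\|,\qquad F_-=\|(S-A+\tilde Q)w\|.$$
Expanding $e^{\tau\rho}Pe^{-\tau\rho}$ gives
$$F_+\le\|e^{\tau\rho}Pv\|+C\|w\|_1.\tag{13}$$

*Step 1.* We claim that
$$F_+^2-F_-^2=4\operatorname{Re}(Sw,Aw)+O(T^{-1})\|w\|_1\|w\|_2.\tag{14}$$
If $B=0$ this holds with no error term. Otherwise the curvature is bounded.

Let $I,J$ be strings of at most two indices, and let $f^{IJ}$ be a tensor with $|f|+|\nabla f|\le C/T$. Then
$$\tau^{4-|I|-|J|}\int f^{IJ}\Big(\nabla_Iw\,\nabla_J\bar w-(-1)^{|I|+|J|}\nabla_Jw\,\nabla_I\bar w\Big)=O(T^{-1})\|w\|_1\|w\|_2.\tag{15}$$
Indeed, two integrations by parts exchange one derivative of $w$ with one derivative of $\bar w$. Each surplus derivative is moved across by one integration by parts. The errors come from differentiating $f$ or $e^{-2\kappa r}$, and from commuting covariant derivatives. They are bounded by
$$CT^{-1}\tau^{4-|I|-|J|}\|\nabla^iw\|\|\nabla^jw\|,\qquad i\le1,\quad j\le2,\quad i+j\le|I|+|J|-1.$$
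This proves (15).

Applying (15) term by term shows that both
$$\|Qw\|^2-\|\tilde Qw\|^2\qquad\text{and}\qquad((S+A)w,Qw)-(\tilde Qw,(S-A)w)$$
are $O(T^{-1})\|w\|_1\|w\|_2$. The part $-2\kappa\,\nabla r\cdot\nabla$ of $S$ is estimated directly, using $\|Qw\|+\|\tilde Qw\|\le CT^{-1}\|w\|_2$. This proves (14).

*Step 2.* Integration by parts, (G1) and (11) give
$$\begin{aligned}\operatorname{Re}(Sw,Aw)&=\tau\int\Big\{2\nabla^2\rho(\nabla w,\nabla\bar w)-\Delta_\mu\rho\,|\nabla w|^2+\tau^2\operatorname{div}_\mu(|\nabla\rho|^2\nabla\rho)|w|^2\Big\}\\&\ge2c\tau\|\nabla'w\|^2-CT^{-1}\tau\|w\|_1^2.\end{aligned}\tag{16}$$
Moreover,
$$\|w_r\|\le\tau^{-1}\|Aw\|+CT^{-1}\|\nabla w\|,\qquad\tau^2\big\||\nabla\rho|w\big\|^2=\|\nabla w\|^2+(Sw,w).$$
For large $T$ these imply
$$\|w\|_1^2\le C\|\nabla'w\|^2+C\tau^{-2}\big(\|Sw\|^2+\|Aw\|^2\big).\tag{17}$$

*Step 3.* By the definition of $F_\pm$,
$$\|Sw\|+\|Aw\|\le F_++F_-+CT^{-1}\|w\|_2.$$
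When $B\not\equiv0$, (6) gives $\|w\|_2\le C(F_++\tau\|w\|_1+T^{-1}\|w\|_2)$. Hence $\|w\|_2\le C(F_++\tau\|w\|_1)$ for large $T$.

Combining these bounds with (14), (16) and (17), we get, for some $C_2>0$,
$$\tau\|w\|_1^2\le C_2(F_+^2-F_-^2)+C\tau^{-1}(F_+^2+F_-^2)+CT^{-1}\tau\|w\|_1^2.$$
Fix $T$ large enough to absorb the last term. For large $\tau$ the total coefficient of $F_-^2$ is negative, so $\tau\|w\|_1^2\le CF_+^2$. Insert (13) and absorb once more to obtain (12). ∎

## 5. Proof of Theorem 1

Suppose (1) fails. Then there are $R_j\to\infty$ with
$$\Theta(R_j)R_j^{-1-\gamma}\int_{R_j<r<2R_j}|u|^2\longrightarrow0.\tag{18}$$
We show that $\psi=0$.

Let $\Gamma_b=\{\chi\ge b,\ r\ge r_0+1\}$. Say that $u$ has *order $\alpha$* if $e^{\alpha r}u\in L^2(\Gamma_b,\mu)$ for every $b\in(0,1)$. In that case $e^{\alpha r}\nabla u$ has the same property: apply (5) with $\xi=e^{\alpha r}\phi_b(\chi)\vartheta(r-r_0)\zeta(r/j)$ and let $j\to\infty$. By hypothesis, $u$ has every negative order.

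We use the localizations
$$v=\phi_b(\chi)\,\vartheta(r-R)\,u,\qquad v_j=\zeta(r/R_j)\,v\in H_c^2(R).$$
Let $Z_j=\{\frac43R_j\le r\le\frac53R_j\}$. From (4), (G1), (G2) and (P),
$$|Pv|\le Ce^{-\delta r}(|u|+|\nabla u|)\mathbf 1_{\Gamma_{b/2}},\tag{19}$$
$$D(v_j)\le CD(v),\qquad|Pv_j|\le|Pv|+CR_j^{-1}D(v)\mathbf 1_{Z_j}.\tag{20}$$
The constants may depend on $b$ and $R$, but not on $j$. Put $d=\min(c/4,\delta/2)$.

**Step 1: $u$ has a positive order.** Take $\Lambda,R$ from Proposition 8. For $\ell>R$ let
$$q_\ell=\Lambda\eta+d\,\mathbf 1_{\{r<\ell\}},$$
and let $a_\ell$ be the corresponding weight. Since $\eta$ is integrable and $\nu$ is bounded,
$$a_\ell\le Cr^Ce^{dr}\ \text{ uniformly in }\ell,\qquad a_\ell\le C_\ell\,r^\gamma\Theta,\qquad\Theta(2r)\le C\Theta(r).$$

Apply (9) to $v_j$. By (20), its right side is at most
$$C\int a_\ell\big(|Pv|D(v)+|Pv|^2\big)+C_\ell R_j^{\gamma-1}\Theta(R_j)\int_{Z_j}D(v)^2.$$
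The first term is bounded uniformly in $\ell$. This follows from (19), because $d\le\delta/2$ and $u$ has every negative order.

For the second term, use (5) with $\xi$ equal to $\phi_{b/2}(\chi)$ times a cutoff in $r/R_j$. This gives
$$\int_{Z_j}D(v)^2\le CR_j^{-2\gamma}\int_{R_j<r<2R_j}|u|^2.$$
By (18), the second term therefore tends to $0$ as $j\to\infty$.

Letting $j\to\infty$ and then $\ell\to\infty$, we obtain $\int r^{-\gamma}e^{dr}|v|^2<\infty$. Since $b$ is arbitrary, $u$ has order $d/4$.

**Step 2: $u$ has every order.** Suppose $u$ has order $\alpha_0>0$. Choose $\alpha\in(0,\alpha_0)$ with $\iota:=2(\alpha_0-\alpha)\le c/2$, and take $R$ from Proposition 9. The weights
$$a_\ell=\exp\big(2\alpha_0r+2d\min(r,\ell)\big)$$
are admissible there. Apply (10) to $v_j$.

For fixed $\ell$, the contribution of the last term in (20) tends to $0$, since $u$ has order $\alpha_0$. By (19), $\int a_\ell|Pv|^2$ is bounded uniformly in $\ell$. Hence $u$ has order $\alpha_0+d$. As $d$ does not depend on $\alpha_0$, induction gives every order.

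**Step 3: $u$ vanishes on an open set.** Apply (12) to $\vartheta(\rho-T)\zeta(r/j)u$. By (G2), this function has compact support in $U_T$. Since $U_T\subset\Gamma_{1/4}$ and $\rho\le r$, Step 2 allows us to let $j\to\infty$.

The function $P(\vartheta(\rho-T)u)$ is $O(|u|+|\nabla u|)$ and vanishes where $\rho>T+2$. Therefore
$$\tau^3\int_{U_{T+2}}e^{2\tau\rho}|u|^2\le Ce^{2\tau(T+2)}\int_{\Gamma_{1/4}}\big(|u|^2+|\nabla u|^2\big).$$
Letting $\tau\to\infty$ shows that $u=0$ on $U_{T+2}$. This open set is nonempty, because $\rho=r$ on $\{\chi=1\}$.

**Step 4: $\psi$ vanishes on $M$.** We use Calderón's uniqueness theorem in the following form ([C]; see [H, Chapter 28]).

> Let an elliptic second order operator have a smooth complex principal symbol $l(x,\xi)$ and locally bounded lower order coefficients. Suppose that $t\mapsto l(x,\xi+t\xi')$ has simple roots whenever the real covectors $\xi,\xi'$ are linearly independent. Then an $H^2_{\rm loc}$ solution that vanishes on one side of a smooth hypersurface near a point of it vanishes in a neighbourhood of that point.

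We check the root condition for $L$. By ellipticity, the polynomial has degree two and no real root. So the number of roots in the upper half-plane is locally constant on the bundle of independent pairs $(\xi,\xi')$.

Since $M$ is connected, any such pair can be joined to one over a point of $\Omega$. There $|B|\le\frac12$, and deforming $B$ linearly to $0$ shows that the number is one. Thus each half-plane contains one root, and the roots are simple.

By Step 3, $\operatorname{supp}\psi\ne M$. If the support were nonempty, some small coordinate ball in its complement would touch it. This contradicts Calderón's theorem. Hence $\psi=0$. ∎

## 6. Proofs of Theorems 3 and 4

From now on $\kappa=(n-1)/2$.

**Proof of Theorem 3.** We first verify the hypotheses for $\tau_0\ge1$. The formula $\nabla^2r=\frac12\partial_r(e^{2r}g)$ gives (G1) for large $r$, with $h=O(r^{-1-\tau_0})$.

In the local frames $\partial_r,\ e^{-r}\partial_{\theta_i}$, the metric, its inverse and the connection coefficients are bounded, together with their frame derivatives. Hence the curvature is bounded. Also, any $\chi\in C_c^\infty(U;[0,1])$ that takes the value $1$ satisfies (G2) with $\delta=1$ on the cone over $U$.

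In divergence form, $e^{-2r}\mathcal W$ contributes:

- a tensor $B$ with $B\nabla r=0$ and $|B|+|\nabla B|=O(r^{-\tau_0})$;
- a tangential vector field of length $O(e^{-r})$;
- a potential of size $O(e^{-2r})$.

So (P) holds, and
$$W=a_0+\kappa(h-a_1)+O(e^{-2r})=O(r^{-1-\tau_0}).$$

(a) Condition (W) holds with $\gamma=1$, $m=\frac12$ and $\nu=\frac12+Cr^{1-\tau_0}$. Thus $\Theta\asymp r$. The assumption on $\psi$ gives the required polynomial bound, and it contradicts (1) unless $\psi=0$.

(b) Write $w(\theta_0)+\frac14=(x+iy)^2$ with $x\ge0$. Condition (2) says that $(x^2-1)(1+y^2)<0$, that is, $x<1$.

If $x+iy\ne0$, take $m=|x+iy|$, which gives $|w(\theta_0)+\frac14+m^2|=2mx$. Otherwise take $m=1$. In both cases
$$|w(\theta_0)+\tfrac14+m^2|<2m.$$
So (W) holds with $\gamma=\nu=1$ for large $r$ in a small cone about $\theta_0$. Then $\Theta\asymp r^2$, and Theorem 1 applies.

(c) Choose $s>\frac12$ with $s(s+1)<\min w$. For $r\ge R$, with $R$ large, we have $W>0$ and
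$$P(r^{-s})=\big(s(s+1)-srh-r^2W\big)r^{-s-2}\le0.$$
Solve $Pu_j=0$ on $\{R<r<j\}$, with boundary values $R^{-s}$ at $r=R$ and $0$ at $r=j$. The maximum principle gives $0<u_j\le u_{j+1}\le r^{-s}$ in the interior.

The limit $u$ is a smooth positive solution, and $e^{-\kappa r}u$ is square integrable for $d{\rm vol}$. Choose a smooth positive function $\psi$ on $M$ equal to $e^{-\kappa r}u$ near infinity. Then $V_0=-(L-\kappa^2)\psi/\psi$ has the required properties. ∎

**Proof of Theorem 4.** We start with an observation on the Riccati equation. Let $y\ge0$ solve $y'+y^2=1+br^{-2}$ for large $r$, and put $y_0=1+b/(2r^2)$. Then
$$(y-y_0)'+(y+y_0)(y-y_0)=O(r^{-3}).$$
Since $y+y_0\ge\frac12$ eventually, it follows that
$$y=1+\frac b{2r^2}+O(r^{-3}).\tag{21}$$

In both situations of the theorem, the level sets of $r$ are convex. By Riccati comparison, starting from a large radius, their principal curvatures on the end or cone lie between two such solutions. These correspond to $b=-13/(n-1)^2$ and $b=3/(n-1)^2$. Hence (G1) holds with $c=\frac12$, and $W=\kappa h$ satisfies
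$$-\tfrac{13}4-O(r^{-1})\le r^2W\le\tfrac34+O(r^{-1}).$$

In case (a), take $\chi=1$.

In case (b), we use the averaging device of Anderson and Schoen [AS]. Let $f$ be a smooth $[0,1]$-valued function of the direction, compactly supported in the given set of directions and equal to $1$ somewhere. Since $\nabla^2r\ge\frac12(G-dr^2)$ far out in the cone, $|\nabla f|=O(e^{-r/2})$. Put
$$\tilde f(x)=\frac{\int\zeta({\rm dist}(x,x')^2)f(x')\,d{\rm vol}(x')}{\int\zeta({\rm dist}(x,x')^2)\,d{\rm vol}(x')}.$$
By Hessian and volume comparison, the kernel has uniformly bounded derivatives up to order two, its support has bounded volume, and the denominator is bounded below. Subtracting the constant $f(x_0)$ before differentiating at $x_0$ gives
$$|\tilde f-f|+|\nabla\tilde f|+|\nabla^2\tilde f|=O(e^{-r/2}).$$
Thus $\chi=\phi_{1/2}(\tilde f)$ satisfies (G2) for large $r_0$.

In both cases Corollary 2 excludes the eigenvalue $\kappa^2$. To exclude $\kappa^2+m^2$ with $m>0$, apply Theorem 1 with $V=-m^2$, $\gamma=0$ and $\nu=O(r^{-1})$. ∎

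## 7. Sharpness

**Proof of Theorem 5.** For $\ell\ge1$, let $f_\ell$ solve
$$f_\ell''=\vartheta(r-\ell)(1+br^{-2})f_\ell,\qquad f_\ell(0)=0,\quad f_\ell'(0)=1.$$
The metric $dr^2+f_\ell^2g_{\mathbb S^{n-1}}$ on $\mathbb R^n$ is complete, and it is flat for $r\le\ell$. Its curvature is nonpositive, because $f_\ell''\ge0$ and $f_\ell'\ge1$.

The function $y=f_\ell'/f_\ell$ satisfies (21), locally uniformly in $\ell$. Differentiating the Riccati equation gives inductively $(y-1)^{(j)}=O(r^{-2-j})$. So the metric is of class $\mathcal B(1)$, and
$$h=O(r^{-2}),\qquad W=\kappa^2b\,r^{-2}+O(r^{-3}),\qquad\kappa^2b>\tfrac34.$$

Let $\psi_\ell$ be the regular radial solution of $-\Delta\psi=\kappa^2\psi$ with $\psi_\ell(0)=1$. Then $u_\ell=e^{\kappa r}\psi_\ell$ solves $u''+hu'=Wu$.

Choose $s>\frac12$ with $s(s+1)<\kappa^2b$, and fix $\ell_0\geq1$. There is $R$ such that, for $r\ge R$ and $\ell$ near $\ell_0$,
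$$W>0,\qquad P(r^{-s})\le0,\qquad P(r^{s+1})\le0.$$
There are two cases.

1. Suppose $u_{\ell_0}u_{\ell_0}'\le0$ on $[R,\infty)$. Then $u_{\ell_0}$ is bounded. The maximum principle gives $|u_{\ell_0}|\le Cr^{-s}+tr^{s+1}$ for every $t>0$, with $C$ independent of $t$. Hence $\psi_{\ell_0}\in L^2$.

2. Suppose $u_{\ell_0}u_{\ell_0}'>0$ at some $r_1\ge R$. This persists for $\ell$ near $\ell_0$. Since
$$\big(e^{\int h}uu'\big)'=e^{\int h}(u'^2+Wu^2)\ge0,$$
these $u_\ell$ have no zero in $[r_1,\infty)$. All zeros are simple, so their number is finite and constant for $\ell$ near $\ell_0$.

If the first case never occurred, the number of zeros would be finite and constant on $[1,\infty)$. But on $[0,\ell]$ the function $\psi_\ell$ is a multiple of $r^{1-n/2}J_{n/2-1}(\kappa r)$, so its number of zeros tends to infinity with $\ell$. Hence the first case occurs for some $\ell_0$. ∎

**Potentials on $\mathbb H^n$.** Let $u(r)$ be smooth and nowhere zero for large $r$. Extend $e^{-\kappa r}u$ to a smooth nowhere vanishing function $\psi$ on $\mathbb H^n$, and put $V=\kappa^2+\Delta\psi/\psi$. Then $(-\Delta+V)\psi=\kappa^2\psi$. Near infinity,
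$$W=\frac{u''+hu'}u,\qquad h=O(e^{-2r}).$$

*(i) The logarithmic term.* For $u=r^{-1/2}(\log r)^{-s}$,
$$r^2W=\frac34+\frac{2s}{\log r}+O\Big(\frac1{\log^2r}\Big),$$
and $\psi\in L^2$ as soon as $2s>1$. So the coefficient of $1/\log r$ in Corollary 2 cannot be increased.

*(ii) The parabola (2).* Let $w\in\mathbb C$ satisfy the strict reverse of (2). Take $u=r^{1/2-\sqrt{w+1/4}}$, with the root of positive real part. Then $r^2W\to w$ and $\psi\in L^2$.

*(iii) The lower bound (1).* Fix $\nu_0\ge0$.

- For $\gamma=1$ and $m\ge\nu_0$, take $u=r^{1/2-\nu_0+i\sqrt{m^2-\nu_0^2}}$.
- For $\gamma<1$, take $u=r^{\gamma/2-\nu_0}\exp\big(imr^{1-\gamma}/(1-\gamma)\big)$.

In both cases (W) holds with $\nu=\nu_0+O(r^{-t})$ for some $t>0$. The quantity in (1) then stays between two positive constants. The case $\gamma=1$, $m=\nu_0=\frac12$ shows that $o(R)$ cannot be replaced by $O(R)$ in Theorem 3(a).

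## References

[AS] M. Anderson, R. Schoen, *Positive harmonic functions on complete manifolds of negative curvature*, Ann. of Math. 121 (1985), 429–461.

[B] J.-M. Bouclet, *Absence of eigenvalue at the bottom of the continuous spectrum on asymptotically hyperbolic manifolds*, Ann. Global Anal. Geom. 44 (2013); arXiv:1208.0709.

[C] A. P. Calderón, *Uniqueness in the Cauchy problem for partial differential equations*, Amer. J. Math. 80 (1958), 16–36.

[D] H. Donnelly, *Negative curvature and embedded eigenvalues*, Math. Z. 203 (1990), 301–308.

[GG] D. K. Gridnev, M. E. Garcia, *Rigorous conditions for the existence of bound states at the threshold in the two-particle case*, arXiv:math-ph/0610038.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

[HJL] D. Hundertmark, M. Jex, M. Lange, *Quantum systems at the brink: existence of bound states, critical potentials and dimensionality*, arXiv:2107.14128.

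[IS] K. Ito, E. Skibsted, *Absence of embedded eigenvalues for Riemannian Laplacians*, Adv. Math. 248 (2013), 945–962.

[Ka] T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959), 403–425.

[Ku] H. Kumura, *The radial curvature of an end that makes eigenvalues vanish in the essential spectrum I*, Math. Ann. 346 (2010); arXiv:math/0505557.

[L] W. Liu, *Growth of the eigensolutions of Laplacians on Riemannian manifolds I, II*, arXiv:1709.02914 and arXiv:1709.02916.

[M] R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.

[SW] A. Sá Barreto, Y. Wang, *The distribution of negative eigenvalues of Schrödinger operators on asymptotically hyperbolic manifolds*, J. Spectr. Theory 15 (2025), 679–727.

[VW] A. Vasy, J. Wunsch, *Absence of super-exponentially decaying eigenfunctions on Riemannian manifolds with pinched negative curvature*, Math. Res. Lett. 12 (2005); arXiv:math/0411001.
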